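\documentclass[11pt,reqno,british,a4paper]{amsart}

\usepackage[sc]{mathpazo}
\usepackage{amsmath,amssymb,babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathrm{G}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\Ld}{\mathcal L}
\newcommand{\hook}{{\lrcorner\,}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Closed quaternionic forms]
{Closed quaternionic forms on the exceptional Wolf space}
\author{Claude}
\date{Autonomous unpublished manuscript}

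\begin{abstract}
  We give a short proof of the theorem of Conti, Madsen and Salamon that
  \( \G_2/\SO(4) \) carries \( \SU(3) \)-invariant non-Einstein
  \( \Sp(2)\Sp(1) \)-structures of positive scalar curvature whose
  \( 4 \)-form is closed and cohomologous to the parallel one. The proof
  needs no formula for the symmetric metric or its \( 4 \)-form.
\end{abstract}

\maketitle

\section{Introduction}

Quaternion-k\"ahler manifolds of positive scalar curvature are scarce. In
dimension eight, Poon and Salamon \cite{PS} showed that the only complete
ones are three symmetric spaces from Wolf's list \cite{Wolf}, namely
\( \mathbb{HP}(2) \), \( \mathrm{Gr}_2(\bC^4) \) and \( \G_2/\SO(4) \). To
find further examples one has to ask for less than a reduction of holonomy.

An \( \Sp(2)\Sp(1) \)-structure on an \( 8 \)-manifold is given by a
\( 4 \)-form \( \Omega \) that can be identified, at each point, with
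\begin{equation*}
\tfrac12(\omega_1^2+\omega_2^2+\omega_3^2),
\end{equation*}
where the \( \omega_i \) are the three K\"ahler forms of \( \mathbb H^2 \).
Such a form determines a metric and an orientation for which it is
self-dual. The structure is quaternion-k\"ahler if \( \Omega \) is parallel.
It is called \emph{harmonic} if \( \Omega \) is merely closed, and
\emph{positive} if its scalar curvature is positive.

In higher dimensions the analogous form is parallel as soon as it is closed,
by a result of Swann \cite{Swann}. In dimension eight, compact non-parallel
examples were found by Salamon \cite{Salamon}, see also \cite{CM}. Conti,
Madsen and Salamon \cite[Theorem~5.3]{CMS} then obtained positive
non-Einstein examples on the simply-connected manifold \( \G_2/\SO(4) \).
They use a cohomogeneity one action of \( \SU(3) \), studied earlier by
Gambioli \cite{Gambioli}, and replace the parallel form by
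\begin{equation}
\label{eq:ansatz}
\Omega+dh\wedge(X\hook\Omega),
\end{equation}
for an invariant function \( h \) and an invariant vector field \( X \) that
is not Killing. Their proof extracts an adapted coframe from a root basis of
\( \mathfrak g_2 \), checks closedness by direct computation, examines the
singular orbits, and calculates the whole Ricci tensor of the new metric.
Conti and Perolini \cite{CP} applied the same ansatz to an explicit
\( \mathrm{Spin}(7) \)-form, checking that its restriction to the orbits is
preserved by the relevant vector fields. More recently, Fowdar \cite{Fowdar}
showed that a compact harmonic structure which is Einstein with non-negative
scalar curvature must be parallel. That result rests on a computer-assisted
identity, and we shall not use it.

The purpose of this note is to prove the theorem of \cite{CMS} without the
computations. The action, the field \( X \) and the ansatz
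\eqref{eq:ansatz} are taken from that paper; our contribution is the argument
that they work. Closedness comes from a count of weights, which applies to
\emph{every} closed invariant \( 4 \)-form on a principal orbit
(Lemma~\ref{lem:closed}). The field \( X \) is not Killing because its flow
fails to normalise one singular stabiliser (Lemma~\ref{lem:notKilling}), and
Bochner's formula turns this fact into the failure of the Einstein condition
(Lemma~\ref{lem:Ricci}). By supporting the perturbation on principal orbits,
we also avoid all questions of smooth extension.

\section{The exceptional Wolf space}

Write \( \bR^7=\bR u\oplus\bC^3 \), with coordinates \( (x,z_1,z_2,z_3) \),
and let \( \omega \) be the standard K\"ahler form and \( e_1,e_2,e_3 \) the
standard basis of \( \bC^3 \). The group \( \G_2\subset\SO(7) \) is the
stabiliser of
\begin{equation*}
\varphi=dx\wedge\omega+\operatorname{Re}(i\,dz_1\wedge dz_2\wedge dz_3),
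\end{equation*}
and visibly contains \( \SU(3) \). A \( 3 \)-plane is \emph{associative} if
\( \varphi \) takes the value \( 1 \) on one of its orthonormal bases. We
need three classical facts about the set \( M \) of these planes.
\begin{enumerate}
\item[(i)] \( \G_2 \) acts transitively on \( M \), and \( M=\G_2/\SO(4) \)
  \cite[\S IV.1]{HL}.
\item[(ii)] \( M \) has a \( \G_2 \)-invariant quaternion-k\"ahler structure
  \( \Omega \), whose metric \( g \) satisfies \( \Ric=\lambda g \) with
  \( \lambda>0 \) \cite{Wolf}, \cite[Chapter~14]{Besse}.
\item[(iii)] \( b_4(M)=1 \). Indeed, by Hirsch's formula \cite{Borel} the
  Poincar\'e polynomial of \( M \) is
  \( (1-q^4)(1-q^{12})/(1-q^4)^2=1+q^4+q^8 \).
\end{enumerate}
From now on, ``invariant'' refers to \( \SU(3) \). The orbits of this group
on \( M \) are known \cite{Gambioli,CMS}, but what we require is quickly
derived.

For \( t\in\bR \), consider the orthonormal vectors
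\begin{equation*}
n=\cos(2t)u+\sin(2t)e_3,\quad a=(\cos t,\sin t,0),\quad
b=(i\cos t,-i\sin t,0).
\end{equation*}
Since \( \omega(a,b)=\cos(2t) \) and \( i\det(e_3,a,b)=\sin(2t) \), we have
\( \varphi(n,a,b)=1 \). Their span
\begin{equation*}
P_t=\bR n\oplus\{(w\cos t,\bar w\sin t,0)\colon w\in\bC\}
\end{equation*}
is therefore a point of \( M \). It is fixed by the circle
\( H=\{\diag(\zeta,\zeta^{-1},1)\colon\abs\zeta=1\} \), which acts on it by
the rotations \( w\mapsto\zeta w \). Set \( N=\SU(3)/H \) and
\( I=(0,\pi/4) \).

\begin{lemma}
\label{lem:orbits}
The map \( (kH,t)\mapsto kP_t \) is an equivariant diffeomorphism from
\( N\times I \) onto an open subset \( U \) of \( M \).
\end{lemma}

\begin{proof}
Let \( t\in I \), and suppose that \( k\in\SU(3) \) preserves \( P_t \). Then
\( k \) fixes the orthogonal projection \( \cos(2t)n \) of \( u \) to
\( P_t \), so it fixes \( n \) and \( e_3 \). As it preserves \( \varphi \),
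it rotates the real plane spanned by \( a,b \). Thus \( k \) agrees with an
element of \( H \) on the complex basis \( e_3,a,b \) of \( \bC^3 \), and the
stabiliser of \( P_t \) is exactly \( H \).

The squared length \( \rho(P) \) of the projection of \( u \) to \( P \) is a
smooth invariant function on \( M \), and \( \rho(P_t)=\cos^2(2t) \) has
negative derivative on \( I \). Hence our map is an injective immersion
between \( 8 \)-manifolds.
\end{proof}

We identify \( U \) with \( N\times I \), and write \( g_t \) for the metric
induced by \( g \) on the orbit \( N\times\{t\} \).

\section{A circle action on the principal orbits}

The matrix \( D=\diag(i,i,-2i) \) commutes with \( H \), so
\begin{equation*}
\phi_s(kH)=k\exp(sD)H
\end{equation*}
is a periodic flow on \( N \) that commutes with \( \SU(3) \). Let \( X \) be
its generator, which we also regard as an invariant vector field on \( U \)
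tangent to the orbits. We shall see that \( X \) preserves the \( 4 \)-form
induced on each orbit, but not always the metric.

\begin{lemma}
\label{lem:closed}
Every closed invariant \( 4 \)-form \( \beta \) on \( N \) satisfies
\( d(X\hook\beta)=\Ld_X\beta=0 \).
\end{lemma}

\begin{proof}
The pull-back of \( X\hook\beta \) to \( \SU(3) \) is left-invariant, right
\( H \)-invariant, and annihilated by contraction with the diagonal matrices
in \( \su(3) \). It is therefore a linear combination of \( H \)-invariant
products of three off-diagonal entries \( \theta_{jl} \) of the
Maurer--Cartan form.

Right translation by \( \diag(\zeta_1,\zeta_2,\zeta_3) \) multiplies
\( \theta_{jl} \) by \( \zeta_j^{-1}\zeta_l \). So \( H \) acts on
\( \theta_{12},\theta_{23},\theta_{31} \) with weights \( -2,1,1 \), and on
\( \theta_{21},\theta_{32},\theta_{13} \) with weights \( 2,-1,-1 \). The
only triple products of weight zero are
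\begin{equation*}
\theta_{12}\wedge\theta_{23}\wedge\theta_{31}\quad\text{and}\quad
\theta_{21}\wedge\theta_{32}\wedge\theta_{13},
\end{equation*}
and both are fixed by the whole diagonal torus. It follows that
\( \phi_s \) preserves \( X\hook\beta \), and hence also
\( d(X\hook\beta)=\Ld_X\beta \). Consequently
\( \phi_s^*\beta=\beta+s\Ld_X\beta \), and periodicity forces
\( \Ld_X\beta=0 \).
\end{proof}

\begin{lemma}
\label{lem:notKilling}
For \( t\in I \) close to \( \pi/4 \), the invariant tensor \( \Ld_Xg_t \) is
non-zero.
\end{lemma}

\begin{proof}
Let \( \tau=\exp(\frac\pi2D)=\diag(i,i,-1) \), and define
\( \xi,\xi'\in\su(3) \) by
\begin{equation*}
\xi(z_1,z_2,z_3)=(z_3,z_3,-z_1-z_2),\qquad \xi'=\tau^{-1}\xi\tau.
\end{equation*}
If \( \Ld_Xg_t=0 \), then \( kH\mapsto\tau^{-1}k\tau H \) is an isometry of
\( g_t \), so the vector fields on \( M \) generated by \( \xi \) and
\( \xi' \) have the same length at \( P_t \). However, the plane
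\begin{equation*}
P_{\pi/4}=\{(w,\bar w,y)\colon w\in\bC,\ y\in\bR\}
\end{equation*}
is preserved by \( \xi \) and not by \( \xi' \), since
\( \xi'e_3=(i,i,0) \). Thus the first field vanishes at \( P_{\pi/4} \) and
the second does not. By continuity, their lengths at \( P_t \) differ for all
\( t \) near \( \pi/4 \).
\end{proof}

\section{Rank one perturbations}

By invariance \( \abs{dt} \) depends only on \( t \), so there is a function
\( r=r(t) \) on \( U \) with \( \abs{dr}=1 \). Its gradient \( \nu \) is a
unit normal to the orbits. Given a smooth function \( f=f(t) \) on \( I \),
consider the invariant endomorphism
\begin{equation*}
A=1+f\,dr\otimes X
\end{equation*}
of \( TU \). It has determinant one, because \( dr(X)=0 \). Pulling back by
\( A \) at each point therefore gives an invariant
\( \Sp(2)\Sp(1) \)-structure, with metric \( \tilde g=A^*g \) and
\( 4 \)-form
\begin{equation*}
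\widetilde\Omega=A^*\Omega=\Omega+f\,dr\wedge(X\hook\Omega);
\end{equation*}
there are no further terms, since inserting \( X \) twice in \( \Omega \)
gives zero. This is the ansatz \eqref{eq:ansatz}, with \( dh=f\,dr \).

\begin{proposition}
\label{prop:harmonic}
If \( f \) has compact support in \( I \), then \( \widetilde\Omega \)
extends to an invariant harmonic structure on \( M \), and
\( [\widetilde\Omega]=[\Omega] \).
\end{proposition}

\begin{proof}
Extend \( A \) by the identity, and let \( \delta=\widetilde\Omega-\Omega \).
On \( U \) we have \( d\delta=-f\,dr\wedge d(X\hook\Omega) \). This vanishes,
because \( d(X\hook\Omega) \) restricts to zero on each orbit by
Lemma~\ref{lem:closed}. So \( \delta \) is closed on \( M \).

As \( \Omega^2 \) is a volume form and \( b_4(M)=1 \), we can write
\( [\delta]=c[\Omega] \). The factor \( dr \) gives \( \delta^2=0 \), whence
\( c^2\int_M\Omega^2=0 \) and \( c=0 \).
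\end{proof}

A single component of the new Ricci tensor will be enough. Let \( B \) be the
restriction of \( \Ld_\nu g \) to the orbits, and put \( S=\Ld_Xg_t \).

\begin{lemma}
\label{lem:Ricci}
The vector field \( \tilde\nu=\nu-fX \) has unit length for \( \tilde g \),
and
\begin{equation}
\label{eq:Ricci}
\widetilde{\Ric}(\tilde\nu,\tilde\nu)
=\lambda+\tfrac14\bigl(\abs B^2-\abs{B-fS}^2\bigr),
\end{equation}
where the norms are those of \( g_t \).
\end{lemma}

\begin{proof}
Since \( \abs{dr}=1 \), the Hessian \( \nabla dr=\frac12\Ld_\nu g \) has
\( \nu \) in its kernel. Bochner's formula
\begin{equation*}
\tfrac12\Delta\abs{dr}^2=\abs{\nabla dr}^2+\nu(\Delta r)+\Ric(\nu,\nu),
\qquad \Delta=\Div\operatorname{grad},
\end{equation*}
therefore reduces to
\begin{equation}
\label{eq:Bochner}
\Ric(\nu,\nu)=-\nu(\Div\nu)-\tfrac14\abs B^2.
\end{equation}
Now \( A \) is the identity on vectors tangent to the orbits. So
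\( \tilde g \) also induces the metrics \( g_t \), and has unit normal
\( A^{-1}\nu=\tilde\nu \). As \( dr(\tilde\nu)=1 \), this normal is the
\( \tilde g \)-gradient of \( r \), and \eqref{eq:Bochner} applies equally to
\( \tilde g \) and \( \tilde\nu \). We compare the two terms on its
right-hand side.

The two metrics have the same volume form, hence the same divergence
operator. The function \( \Div X \) is constant on each orbit, so
\( \phi_s \) multiplies the volume form by \( \exp(s\Div X) \), and
periodicity gives \( \Div X=0 \). Therefore \( \Div\tilde\nu=\Div\nu \). This
is a function of \( t \), on which \( \nu \) and \( \tilde\nu \) act in the
same way, so the first term is unchanged.

The flow of \( \tilde\nu \) takes orbits to orbits, and \( \tilde g-g \)
restricts to zero on each of them. Hence \( \Ld_{\tilde\nu}\tilde g \) has
the same restriction as \( \Ld_{\tilde\nu}g \), namely \( B-fS \).
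Subtracting the two instances of \eqref{eq:Bochner} gives the result.
\end{proof}

\section{Non-Einstein closed \( \Sp(2)\Sp(1) \)-structures}

We can now prove \cite[Theorem~5.3]{CMS}.

\begin{theorem}
\label{thm:main}
On \( \G_2/\SO(4) \) there exist \( \SU(3) \)-invariant harmonic
\( \Sp(2)\Sp(1) \)-structures that are positive and not Einstein, and whose
\( 4 \)-forms are cohomologous to the quaternion-k\"ahler form.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:notKilling}, there is \( t_0\in I \) at which
\( S\neq0 \). Choose \( f_0 \) with compact support in \( I \) and
\( f_0(t_0)=1 \), and take \( f=\varepsilon f_0 \).
Proposition~\ref{prop:harmonic} provides an invariant harmonic structure in
the class \( [\Omega] \). As \( \varepsilon\to0 \), its metric converges
smoothly to \( g \) on the compact manifold \( M \), so it is positive for
small \( \varepsilon \).

Since \( \tilde g=g \) on a non-empty open set, \( \tilde g \) can only be
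Einstein with constant \( \lambda \). In that case, evaluating
\eqref{eq:Ricci} at \( t_0 \) gives
\begin{equation*}
\varepsilon^2\abs S^2=2\varepsilon\langle B,S\rangle,
\end{equation*}
which holds for at most one \( \varepsilon\neq0 \). Every sufficiently small
\( \varepsilon\neq0 \) thus yields a structure of the required kind.
\end{proof}

\begin{remark}
The maximum norm of the trace-free Ricci tensor is continuous in
\( \varepsilon \) and has an isolated zero at \( \varepsilon=0 \). These
examples therefore fall into uncountably many isometry classes.
\end{remark}

\section{Perturbations that reach the singular orbits}

The proof of the theorem is complete. The perturbations in \cite{CMS} need
not have compact support in \( U \), and we close by showing that the same
method handles them too.

\begin{proposition}
Suppose that \( f \) is not identically zero and that \( f\,dr\otimes X \)
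extends smoothly to \( M \). Then \( \widetilde\Omega \) is an invariant
non-Einstein harmonic structure on \( M \) in the class \( [\Omega] \).
\end{proposition}

\begin{proof}
Besides being fixed by \( H \), the planes \( P_0 \) and \( P_{\pi/4} \) are
preserved by \( D \) and \( \xi \) respectively, so they lie on singular
orbits, which \( \rho \) distinguishes. The orbit space is then an interval
with these as its end points \cite{Mostert}, and \( U \) is dense. By
continuity, \( A \) is invariant and the identities \( \det A=1 \),
\( d\delta=0 \) and \( \delta^2=0 \) hold on all of \( M \). The conclusions
of Proposition~\ref{prop:harmonic} follow as before.

Since \( g \) is Einstein and the orbits have constant mean curvature, the
Codazzi equation shows that \( B \) is divergence-free on each orbit. The
constant \( \langle B,\Ld_Xg_t\rangle \) therefore integrates to zero over
\( N \), and \eqref{eq:Ricci} becomes
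\begin{equation*}
\widetilde{\Ric}(\tilde\nu,\tilde\nu)=\lambda-\tfrac14\abs{fS}^2.
\end{equation*}
The element \( \diag(1,-1,-1) \) is \( 1 \) on \( P_0 \) and \( -1 \) on
\( P_0^\perp \), so it acts as \( -1 \) on \( T_{P_0}M \). The invariant
tensor \( C=\widetilde\nabla-\nabla \), the difference of the Levi-Civita
connections, has odd order and so vanishes at \( P_0 \). But \( fS \) is the
restriction to the orbits of
\( 2(\nabla dr-\widetilde\nabla dr)=2\,dr\circ C \), so \( \abs{fS}\to0 \) as
\( t\to0 \). If \( \tilde g \) were Einstein, \( \abs{fS} \) would be
constant, hence zero. This is impossible, as \( \abs S^2 \) is real-analytic
in \( t \) and so has isolated zeros by Lemma~\ref{lem:notKilling}.
\end{proof}

\begin{remark}
This includes real-analytic examples. Let \( v=v(P) \) be the
\( \bC^3 \)-component of the projection of \( u \) to \( P \). Applying
\( i(\abs v^2-3vv^*)\in\su(3) \) to \( P \) defines an invariant
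real-analytic vector field \( Y \) on \( M \), equal to \( \abs v^2X \) on
\( U \). The proposition applies to \( \varepsilon\,d\rho\otimes Y \) for
\( \varepsilon\neq0 \), and the resulting structure is positive when
\( \varepsilon \) is small.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Besse} A.\,L. Besse, \emph{Einstein manifolds}, Springer, Berlin,
  1987.

\bibitem{Borel} A. Borel, \emph{Sur la cohomologie des espaces fibr\'es
    principaux et des espaces homog\`enes de groupes de Lie compacts}, Ann.
  of Math. \textbf{57} (1953), 115--207.

\bibitem{CM} D. Conti and T.\,B. Madsen, \emph{Harmonic structures and
    intrinsic torsion}, Transform. Groups \textbf{20} (2015), 699--723.

\bibitem{CMS} D. Conti, T.\,B. Madsen and S. Salamon, \emph{Quaternionic
    geometry in dimension eight}, arXiv:1610.04833.

\bibitem{CP} D. Conti and D. Perolini, \emph{Linear perturbations of metrics
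    with holonomy \( \mathrm{Spin}(7) \)}, arXiv:2105.00787.

\bibitem{Fowdar} U. Fowdar, \emph{On the quaternionic Goldberg conjecture},
  arXiv:2611.30608.

\bibitem{Gambioli} A. Gambioli, \emph{Eight-dimensional
    \( \SU(3) \)-manifolds of cohomogeneity one}, arXiv:math/0611796.

\bibitem{HL} R. Harvey and H.\,B. Lawson, \emph{Calibrated geometries}, Acta
  Math. \textbf{148} (1982), 47--157.

\bibitem{Mostert} P.\,S. Mostert, \emph{On a compact Lie group acting on a
    manifold}, Ann. of Math. \textbf{65} (1957), 447--455.

\bibitem{PS} Y.\,S. Poon and S. Salamon, \emph{Quaternionic K\"ahler
    \( 8 \)-manifolds with positive scalar curvature}, J. Differential Geom.
  \textbf{33} (1991), 363--378.

\bibitem{Salamon} S. Salamon, \emph{Almost parallel structures}, Contemp.
  Math. \textbf{288} (2001), 162--181.

\bibitem{Swann} A. Swann, \emph{Aspects symplectiques de la g\'eom\'etrie
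    quaternionique}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{308}
  (1989), 225--228.

\bibitem{Wolf} J.\,A. Wolf, \emph{Complex homogeneous contact manifolds and
    quaternionic symmetric spaces}, J. Math. Mech. \textbf{14} (1965),
  1033--1047.

\end{thebibliography}

\end{document}
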